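\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Diffusion-Independent Stability]{Diffusion-Independent Stability of Equilibria in Age-Structured Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in space dimension at least two, which positive constant equilibria of the Gurtin--MacCamy model are stable for every age- and space-dependent diffusivity. The supremum of the spectral bound over all diffusivities is given by a min-max formula over age weights and is approached by real eigenvalues. For the nonlinear problem, three properties are shown to be equivalent: attractivity in the mean uniformly in the diffusivity, the existence of convex entropies, and the robust absence of other positive equilibria. They yield global asymptotic stability for every diffusivity. As an application, we show that diffusion can destabilize the classical logistic model.
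\end{abstract}

\maketitle

\section{Introduction}

Consider a population whose members age, reproduce, die, and move at random in a habitat $\Om\subset\R^n$. Its density $u=u(t,a,x)\ge0$ depends on time $t$, age $a\in J:=[0,a_m]$ with $a_m<\infty$, and position $x$. As in the model of Gurtin and MacCamy \cite{GM}, crowding acts on the death rate $m$ and the birth rate $b$ through
$$
\bar u(t,x):=\int_J\varrho(a)\,u(t,a,x)\,\rd a .
$$
With a diffusivity $d=d(a,x)>0$ and no flux across the boundary, this gives
\begin{subequations}\label{P}
\begin{align}
\partial_tu+\partial_au&=\dv\big(d(a,x)\nabla u\big)-m(\bar u,a)u &&\text{in }\Om,\\
u(t,0,x)&=\int_J b(\bar u,a)\,u(t,a,x)\,\rd a &&\text{in }\Om,\\
\partial_{\mathbf n}u&=0 &&\text{on }\partial\Om .
\end{align}
\end{subequations}

The local stability of an equilibrium is decided by the eigenvalues of the linearization. This is due to Pr\"uss \cite{Pruess} without diffusion (see also \cite{Webb}), and to Walker and Zehetbauer \cite{WZ} and Walker \cite{W} for \eqref{P}. It remains to locate these eigenvalues, which is difficult for a nontrivial equilibrium. The problem is nonlocal in age, and the operators $\dv(d(a,\cdot)\nabla\,\cdot)$ do not commute. The applications in \cite{W} concern the trivial equilibrium and an instability criterion, and \cite{WZ} treats one particular nontrivial equilibrium. Global results for models of this type rely on special structure, such as separability \cite{BI,Langlais} or a Lyapunov functional that has to be guessed \cite{MM,MMW,MMP}.

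Since movement is usually the least known ingredient of such a model, it is natural to ask which equilibria are stable \emph{whatever the diffusivity}. For reaction-diffusion systems with constant coefficients this is the classical problem of excluding Turing instabilities \cite{Cross,VC}. We solve it for the positive constant equilibria of \eqref{P} when $n\ge2$, both locally and globally, and without monotonicity assumptions on the vital rates. Two conclusions emerge.

First, the entropy method is complete. Stability that is uniform in $d$ can always be proved with functionals $\iint H(a,u)\,\rd a\,\rd x$ that are convex in $u$, and quadratic ones give the exact worst-case growth rate. Second, stationary patterns are the only obstruction. If oscillations persist for one diffusivity, then some diffusivity produces an additional equilibrium after an arbitrarily small uniform change of the vital rates.

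Before the general statements, we record what they give for two standard models.

\begin{prop}\label{Intro}
Let $n\ge2$.

{\bf (a)} Let $m=\mu(a)$ and $b=R_0\varrho(a)e^{-\bar u}$, where $\int_J\varrho(a)e^{-\int_0^a\mu}\,\rd a=1$ and $R_0>1$. If $R_0\le e^2$, the positive constant equilibrium is globally asymptotically stable for every $d$. If $R_0>e^2$, then, whatever $\mu$ and $\varrho$ are, it is unstable for some $d$.

{\bf (b)} Let $a_m=1$, $\varrho=1$, $m=\bar u$, and $b=e^{\kappa a}k(a)$, where $\kappa\ge4$ and $k$ is a smooth positive probability density that is sufficiently concentrated near $a=1$. Then the positive constant equilibrium is unstable for some $d$.

In both unstable cases there are diffusivities for which \eqref{P} has spatially nonconstant positive equilibria.
\end{prop}

Without diffusion, the stability in {\bf (a)} was proved by Ma and Magal \cite{MM} for constant $\mu$. They show that $e^2$ is sharp if the fertility kernel may be varied. With diffusion it is sharp for each single kernel. Part {\bf (b)} concerns the separable logistic model, for which convergence to equilibrium is classical without diffusion \cite{BI} and with age-independent diffusion \cite{Langlais}.

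The mechanism behind the necessity statements is that Fickian diffusion can imitate any volume-preserving exchange between parts of the habitat, including a lossless swap. It rests on the counter-current principle. That pairwise averaging can approximate a swap was shown by Kolmes and Fisch \cite{KF} and, in operator form, by Fritz and Rivera \cite{FR}. We realize their scheme by smooth scalar diffusivities. Our duality arguments are modeled on the converse results of robust control \cite{Shamma} and on convex duality for optimal control and time averages \cite{TGD,Vinter}. The diffusivities we construct have large contrast. We do not claim necessity for a prescribed contrast, nor for $n=1$.

\section{Main Results}

\subsection*{General Assumptions and Notations}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded, connected, smooth domain, with Lebesgue measure normalized by $|\Om|=1$. The weight $\varrho$ is smooth and strictly positive on $J$. By \emph{vital rates} we mean smooth functions $m\ge0$ and $b>0$ on $[0,\infty)\times J$. Set
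$$\D:=C^\infty\big(J\times\bar\Om,(0,\infty)\big).$$
For $d\in\D$, let $\Pi_d(a,\sigma)$ be the evolution operator of $\dv(d(a,\cdot)\nabla\,\cdot)$ with Neumann conditions. It is positive and preserves constants and integrals, so it is a contraction on every $L_p(\Om)$.

Solutions of \eqref{P} are nonnegative, bounded on compact time intervals, and understood in the mild sense along characteristics. We write $\|\cdot\|_1$ for the norm of $L_1(J\times\Om)$. Let
$$
\mathcal R(P):=\int_Jb(P,a)\,e^{-\int_0^am(P,\sigma)\rd\sigma}\,\rd a .
$$
We fix $P^*>0$ with $\mathcal R(P^*)=1$ and consider the equilibrium
$$\phi(a):=B^*e^{-\int_0^am(P^*,\sigma)\rd\sigma},$$
where $B^*$ is determined by $\bar\phi=P^*$.

\subsection*{Local Stability}
Introduce
\begin{gather*}
k:=\frac{b(P^*,\cdot)\phi}{B^*},\qquad \pi:=\frac{\varrho\phi}{P^*},\qquad c:=P^*\partial_1m(P^*,\cdot),\\
\gamma:=-\frac{P^*}{B^*}\int_J\partial_1b(P^*,\cdot)\phi,\qquad \ell:=k-\gamma\pi .
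\end{gather*}
For perturbations $e^{\lambda t}\phi(a)\xi(a,x)$, the linearization of \eqref{P} reads
\begin{equation}\label{EV}
\lambda\xi+\partial_a\xi=\dv(d\nabla\xi)-c\int_J\pi\xi,\qquad \xi(0)=\int_J\ell\xi,\qquad\partial_{\mathbf n}\xi=0 .
\end{equation}
Let $s(d)$ be the supremum of the real parts of its eigenvalues. Fix $q>n$. By \cite[Theorem~2.2 and Section~5]{W}, $\phi$ is exponentially asymptotically stable in $L_1(J,W_q^1(\Om))$ if all eigenvalues have negative real part, and it is unstable in this space if one has positive real part.

For $h\in C^1(J)$ and real $\xi\in L_2(J)$ define
$$
Q_h(\xi):=h(0)\Big(\int_J\ell\xi\Big)^2+\int_Jh'\xi^2-2\int_J\pi\xi\int_Jhc\,\xi ,
$$
and set
$$
\Lambda:=\inf_{h\in C^1(J),\ h>0}\ \ \sup_{\xi\ne0}\ \frac{Q_h(\xi)}{2\int_Jh\xi^2}\ \in[-\infty,\infty).
$$
This number involves neither $d$ nor $\Om$.

\begin{thm}\label{T1}
{\bf (a)} We have $\sup_{d\in\D}s(d)=\Lambda$. Moreover, for every real $\lambda<\Lambda$ there is $d\in\D$ for which \eqref{EV} has a real eigenvalue larger than $\lambda$.

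{\bf (b)} If $\Lambda<0$, then $\phi$ is exponentially asymptotically stable for every $d\in\D$. If $\Lambda>0$, then $\phi$ is unstable for some $d\in\D$.

{\bf (c)} If $\Lambda>0$ and $\mathcal R'(P^*)\ne0$, then every neighborhood of $\phi$ in $C(J\times\bar\Om)$ contains a spatially nonconstant equilibrium of \eqref{P} for some $d\in\D$.
\end{thm}

\subsection*{Global Stability}
For an age profile $0\le w\in L_\infty(J)$ put
$$
B(w):=\int_Jb(\bar w,a)w(a)\,\rd a,\qquad z(w):=(\bar w,B(w)),\qquad z^*:=(P^*,B^*),
$$
and write $|(P,B)|:=|P|+|B|$. The production of a function $H\in C^2(J\times\R)$ at $w$ is
$$
D_H(w):=H\big(0,B(w)\big)+\int_J\Big(\partial_1H\big(a,w(a)\big)-m(\bar w,a)\,w(a)\,\partial_2H\big(a,w(a)\big)\Big)\rd a .
$$
Our main result is the following.

\begin{thm}\label{T2}
The following statements are equivalent.

{\bf (i) Uniform attractivity.} For every $R>1$,
$$
\lim_{T\to\infty}\ \sup\ \frac1T\int_0^T\|u(t)-\phi\|_1\,\rd t=0,
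$$
where the supremum is over all $d\in\D$ and all solutions with $1/R\le u\le R$ on $[0,T]$.

{\bf (ii) Entropies.} For every $R>1$ and $\ve>0$ there is $H\in C^2(J\times\R)$, convex in its second variable and with $H(a_m,\cdot)\ge0$ on $[1/R,R]$, such that
$$
D_H(w)\le\ve-|z(w)-z^*|\qquad\text{for all age profiles with }1/R\le w\le R .
$$

{\bf (iii) Robust uniqueness.} For every $R>1$ and $\ve>0$ there is $\delta>0$ with the following property. Let $d\in\D$, and let $\tilde m,\tilde b$ be vital rates with $\|\tilde m-m\|_\infty+\|\tilde b-b\|_\infty\le\delta$. Then each equilibrium $\psi$ for these data with $1/R\le\psi\le R$ satisfies $\|\psi-\phi\|_1\le\ve$.
\end{thm}

Statement {\bf (iii)} concerns only stationary solutions, and {\bf (ii)} involves neither time nor space. The bounds on $u$ and the time average can be removed under the natural conditions
\begin{equation}\label{H}
\mathcal R(0)>1,\qquad \sup b<\infty,\qquad \lim_{P\to\infty}\ \max_{a\in J}\frac{b(P,a)}{1+m(P,a)}=0 .
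\end{equation}

\begin{cor}\label{C}
Assume \eqref{H}, and let $\phi$ be linearly stable without diffusion, that is, let all eigenvalues of \eqref{EV} with $x$-independent eigenfunction have negative real part. Suppose that one of the statements of Theorem~\ref{T2} holds. Then, for every $d\in\D$, $\phi$ is exponentially asymptotically stable, and every solution with bounded initial value $u_0\ge0$, $u_0\neq0$, converges to $\phi$ in $L_1(J,W^1_q(\Om))$.
\end{cor}

\subsection*{Paper Outline}
Section~\ref{S3} introduces finite dispersal networks and proves Theorem~\ref{T1}. Section~\ref{S4} proves Theorem~\ref{T2} and Corollary~\ref{C}. Section~\ref{S5} evaluates the criteria in examples. The approximation of networks by diffusion and a permanence lemma are proved in the appendices.

\section{The Linear Problem}\label{S3}

\subsection{Preliminaries}
A \emph{network} $\Sn$ consists of a number $N$ of cells, mixing ages $0<\sigma_1<\dots<\sigma_K<a_m$, and doubly stochastic $N\times N$ matrices $S_1,\dots,S_K$. Let $\Pi_\Sn(a,\sigma)$ be the ordered product of the $S_r$ with $\sigma<\sigma_r\le a$.

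Divide $\Om$ into $N$ sets of equal measure. We identify $\R^N$ with the functions that are constant on these cells, and denote by $E$ the orthogonal projection of $L_2(\Om)$ onto $\R^N$. The next result is proved in Appendix~\ref{A}.

\begin{prop}\label{Approx}
For every network there are $d_j\in\D$ such that, in the norm of $\mathcal L(L_2(\Om))$,
\begin{equation}\label{conv}
\int_J\Big(\|\Pi_{d_j}(a,0)-\Pi_\Sn(a,0)E\|+\int_0^a\|\Pi_{d_j}(a,\sigma)-\Pi_\Sn(a,\sigma)E\|\,\rd\sigma\Big)\rd a\to0,
\end{equation}
and such that, for real $f\in L_2(\Om)$ and $a\ge1/j$,
\begin{equation}\label{point}
\min Ef-\tfrac1j\|f\|_{L_2}\le\Pi_{d_j}(a,0)f\le\max Ef+\tfrac1j\|f\|_{L_2}.
\end{equation}
\end{prop}

Given $(p,B)\in L_2(\Om)^2$, let
$$
\xi(a):=e^{-\lambda a}\Pi_d(a,0)B-\int_0^ae^{-\lambda(a-\sigma)}c(\sigma)\Pi_d(a,\sigma)p\,\rd\sigma
$$
and define
$$M_d(\lambda)(p,B):=\Big(\int_J\pi\xi,\int_J\ell\xi\Big).$$
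This operator is compact, and $\lambda$ is an eigenvalue of \eqref{EV} exactly when $1-M_d(\lambda)$ is not invertible. It maps $L_r$ into $W^1_r$ for $1<r<\infty$, so its generalized eigenfunctions for nonzero eigenvalues lie in $W_q^1(\Om)\subset C(\bar\Om)$. It leaves invariant both the constants and the functions of mean zero. We write $M_d^0(\lambda)$ for its restriction to the latter.

Replacing $\Pi_d$ by $\Pi_\Sn E$ defines $M_\Sn^0(\lambda)$, whose range lies in $(\R_0^N)^2$ for real $\lambda$. Here $\R^N_0$ denotes the vectors of mean zero. Let $\Delta_\Sn(\lambda)$ be the determinant of $1-M^0_\Sn(\lambda)$ on $(\R_0^N)^2$.

\begin{lem}\label{Upper}
Every eigenvalue of \eqref{EV} satisfies $\re\lambda\le\Lambda$. If it has an eigenfunction of spatial mean zero, then $\re\lambda\le\Lambda-c_\Om\min d$, where $c_\Om>0$ is the first nonzero Neumann eigenvalue of $-\Delta$.
\end{lem}

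\begin{proof}
Testing \eqref{EV} with $h$ times the complex conjugate of $\xi$ gives
$$
2\int_J\int_\Om h\big(\re\lambda\,|\xi|^2+d|\nabla\xi|^2\big)\le\int_\Om\big(Q_h(\re\xi)+Q_h(\operatorname{Im}\xi)\big).
$$
Now use the definition of $\Lambda$ and Poincar\'e's inequality.
\end{proof}

\begin{lem}\label{Index}
Let $\lambda\in\R$ and $\Delta_\Sn(\lambda)<0$. Then there is $d\in\D$ such that $1-M_d^0(\lambda)$ is invertible with Leray--Schauder index $-1$, and \eqref{EV} has a real eigenvalue larger than $\lambda$.
\end{lem}

\begin{proof}
The index of $1-M_\Sn^0(\lambda)$ is the sign of $\Delta_\Sn(\lambda)$, and $M^0_{d_j}(\lambda)\to M_\Sn^0(\lambda)$ in norm by \eqref{conv}. This gives $d$. Since $\|M_d(\lambda')\|\to0$ as $\lambda'\to\infty$, the index is $+1$ for large $\lambda'$. Hence invertibility fails in between.
\end{proof}

\subsection{Construction of a Destabilizing Network}

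\begin{lem}\label{Net}
For every real $\lambda<\Lambda$ there is a network with $\Delta_\Sn(\lambda)<0$.
\end{lem}

\begin{proof}
Replacing $(c,\pi,\ell)$ by $(e^{\lambda_1a}c,e^{-\lambda_1a}\pi,e^{-\lambda_1a}\ell)$ shifts both $\Lambda$ and the spectral parameter by $-\lambda_1$. As only the smoothness of $c,\pi,\ell$ will be used, we may assume $\lambda<0<\Lambda$.

{\bf (i)} We claim that there are $\xi\in L_\infty(J,\C)$ and $(p,B)\in\C^2\setminus\{0\}$ with
\begin{equation}\label{primal}
p=\int_J\pi\xi,\qquad B=\int_J\ell\xi,\qquad |\xi(a)|^2\le F(a):=|B|^2-2\int_0^ac\ p\cdot\xi .
\end{equation}
The dot is the scalar product of $\C=\R^2$.

Let $\mathcal K$ be the set of pairs $(\Theta,\vartheta)$, where $\Theta\ge0$ is a trace class operator on $L_2(J)$, $\vartheta$ is a probability measure on $J$, and $\operatorname{tr}(\Theta f)\le\int f\,\rd\vartheta$ for all multiplication operators $0\le f\in C(J)$. This set is convex. It is weak-$*$ compact, because $\operatorname{tr}\Theta\le1$ and $\Theta\mapsto\operatorname{tr}(\Theta f)$ is lower semicontinuous. The expression
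$$
\Phi(h;\Theta,\vartheta):=h(0)(\Theta\ell,\ell)+\int_Jh'\,\rd\vartheta-2(\Theta\pi,hc)
$$
equals $Q_h(\xi)$ at $(\xi\otimes\xi,\xi^2\rd a)$ if $\|\xi\|_{L_2}=1$. Since $\Lambda>0$, we have $\max_{\mathcal K}\Phi(h;\cdot)>0$ for each $h>0$. The minimax theorem \cite{Sion} yields one pair with $\Phi(h;\Theta,\vartheta)\ge0$ for all $h>0$, hence for all $h\ge0$.

Write $\Theta=\sum_i\xi_i\otimes\xi_i$, and regard $\Xi=(\xi_i)$ as a function with values in the space of square summable sequences. Put $p:=\int\pi\Xi$ and $B:=\int\ell\Xi$. Let $\xi$ be the orthogonal projection of $\Xi$ onto a plane containing $p$ and $B$, and identify this plane with $\C$. Then $|\xi|^2\rd a\le\vartheta$. Choosing $h(a)=\int_a^{a_m}g$ with continuous $g\ge0$ gives $\int g\,\rd\vartheta\le\int gF\,\rd a$. Thus $|\xi|^2\le F$ and $F\not\equiv0$, which proves the claim.

{\bf (ii)} Next we reproduce $\xi$ by rotations. Let $\ve\in(0,1)$, and choose $B'$ with $|B'|^2=|B|^2+\ve$ and $|B'-B|\le\sqrt\ve$. Let $\sigma_r:=r\tau$, where $a_m/\tau$ is a large even integer. We construct $w_r\in\C$, $|w_r|=1$, such that the solution of
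$$
\eta'=-cp,\qquad \eta(\sigma_r)=w_r\,\eta(\sigma_r-),\qquad\eta(0)=B'
$$
satisfies $\int_I(\eta-\xi)=O(\tau^2)$ on each interval $I=[\sigma_{2r},\sigma_{2r+2}]$ with $r\ge1$.

Take $w_1=1$, and suppose that this property holds on the intervals preceding $I$. Since $(|\eta|^2)'=-2c\,p\cdot\eta$, we get $|\eta(\sigma_{2r}-)|^2=F(\sigma_{2r})+\ve+O(\tau)$, uniformly in $r$. If $\tau$ is small compared with $\ve$, this exceeds $|\xi_I|^2$, where $\xi_I$ is the mean of $\xi$ on $I$. Hence $\xi_I$ is the midpoint of two points of modulus $|\eta(\sigma_{2r}-)|$. Rotate $\eta$ onto the first at age $\sigma_{2r}$, and into the direction of the second at age $\sigma_{2r+1}$. This gives the property on $I$.

It follows that $\int\pi\eta=p+O(\tau)$ and $\int\ell\eta=B+O(\tau)$.

{\bf (iii)} For $\zeta\in\C$, let $M(\zeta)$ be the $2\times2$ matrix that maps $(\tilde p,\tilde B)$ to $(\int\pi\eta,\int\ell\eta)$, where now
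$$
\eta'=-\lambda\eta-c\tilde p,\qquad\eta(\sigma_r)=w_re^{-\zeta\tau}\eta(\sigma_r-),\qquad\eta(0)=\tilde B .
$$
Consider the entire functions $\det(1-M(\zeta))$ along a sequence $(\ve,\tau)\to0$ admissible in {\bf (ii)}. They are locally uniformly bounded. At $\zeta=-\lambda$, the extra factors cancel the term $-\lambda\eta$ up to $O(\tau)$. By {\bf (ii)}, the nonzero vector $(p,B)$ is then asymptotically fixed by $M(-\lambda)$, so the determinants tend to zero at $-\lambda>0$. For large real $\zeta$ we have $\|M(\zeta)\|\le C(\tau+1/\zeta)$, so no limit function vanishes identically. By the theorems of Montel and Hurwitz, there are arbitrarily small $\tau$ for which $\det(1-M(\zeta))=0$ at some $\zeta$ with $\re\zeta>0$.

The numbers $w_re^{-\zeta\tau}$ lie in the open unit disc. For large $N$, each is therefore a convex combination, with positive weights, of all $N$-th roots of unity. These weights define positive circulant doubly stochastic matrices $S_r$. They have a common Fourier eigenvector of mean zero, with eigenvalues $w_re^{-\zeta\tau}$. The resulting network satisfies $\Delta_\Sn(\lambda)=0$.

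{\bf (iv)} Finally, perturb each $S_r$ by $\sum_{i,i'<N}t_{rii'}(e_i-e_N)(e_{i'}-e_N)^\top$. For small $t$ the matrices remain doubly stochastic. As a function of a single $S_r$, the matrix $M_\Sn^0(\lambda)$ has the form $M'+M''S_rM'''$. Changing one $t_{rii'}$ is thus a rank-one perturbation. Hence $\Delta_\Sn(\lambda)$ is affine in each $t_{rii'}$, and so it is a harmonic polynomial in $t$.

This polynomial is not identically zero. Indeed, if all entries of all $S_r$ equal $1/N$, then $\|M_\Sn^0(\lambda)\|=O(\tau)$. By the minimum principle, it takes negative values arbitrarily close to $t=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{T1}}
Part {\bf (a)} follows from Lemmas \ref{Upper}--\ref{Net}, and {\bf (b)} then follows from \cite{W}. For {\bf (c)}, note that equilibria correspond to fixed points of
\begin{equation}\label{T}
\mathcal T_d(P,B):=\Big(\bar\psi,\int_Jb(\bar\psi,a)\psi(a)\,\rd a\Big),
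\end{equation}
where $\partial_a\psi=\dv(d\nabla\psi)-m(P,a)\psi$ and $\psi(0)=B$. Near $z^*$ this is a compact $C^1$ map in $C(\bar\Om)^2$, depending continuously on $d$. Its derivative at $z^*$ is $M_d(0)$, up to scaling the components by $P^*$ and $B^*$. On constants,
$$
\det(1-M_d(0))=\gamma+\int_Jk(a)\int_0^ac\ \rd a=-P^*\mathcal R'(P^*)\ne0 .
$$
In particular, $z^*$ is isolated among the constant fixed points.

By Lemmas \ref{Index} and \ref{Net}, there is $d_0$ for which $1-M^0_{d_0}(0)$ has index $-1$. For a large constant diffusivity $d_1$ we have $\|M^0_{d_1}(0)\|<1$, so the index is $+1$. Thus the fixed point index of $z^*$ differs at the two ends of the segment from $d_0$ to $d_1$. By homotopy invariance, every neighborhood of $z^*$ contains another fixed point for some $d$ on this segment. \qed

\section{The Nonlinear Problem: Proof of Theorem~\ref{T2}}\label{S4}

\subsection*{Proof that (ii) implies (i)}
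Let $1/R\le u\le R$ on $[0,T]$, and set $g_p(t):=\|z(u(t))-z^*\|_{L_p(\Om)}$. Along each characteristic, test \eqref{P} with $\partial_2H(a,u)$. Diffusion contributes $-\int_\Om d\,\partial_2^2H\,|\nabla u|^2\le0$, and the outflow at $a_m$ has the same sign. Integration over all characteristics gives
\begin{equation}\label{ent}
\Big[\int_J\int_\Om H(a,u)\Big]_{t=0}^{t=T}\le\int_0^T\int_\Om D_H\big(u(t,\cdot,x)\big)\,\rd x\,\rd t\le\ve T-\int_0^Tg_1 .
\end{equation}
The left side is bounded independently of $d$ and $T$. Hence the time mean of $g_1$ tends to zero uniformly.

For $t\ge a_m$, Duhamel's formula expresses $u(t,a)-\phi(a)$ through the boundary value $u(t-a,0)-B^*$ and the source $(m(P^*,\cdot)-m(\bar u,\cdot))u$. Therefore
\begin{equation}\label{duh}
\begin{split}
\|u(t)-\phi\|_1&\le C\int_0^{a_m}g_1(t-\sigma)\,\rd\sigma,\\
\|u(t)-\phi\|_{L_1(J,W_q^1)}&\le C_d\int_0^{a_m}\sigma^{-1/2}g_q(t-\sigma)\,\rd\sigma,
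\end{split}
\end{equation}
with $C$ independent of $d$. The first estimate yields {\bf (i)}. \qed

\subsection*{Proof that (i) implies (iii)}
Let $\psi$ be as in {\bf (iii)}, and let $u$ solve \eqref{P} with the original rates, the same $d$, and $u(0)=\psi$. Since $\Pi_d$ is a contraction on $L_\infty(\Om)$, Gronwall's inequality in $L_1(J,L_\infty(\Om))$ and the formula along characteristics give $\|u(t)-\psi\|_\infty\le C\delta e^{Ct}$ as long as $u\le2R$. Here $C$ is independent of $d$.

Choose $T$ such that the supremum in {\bf (i)}, with $2R$ in place of $R$, is below $\ve/2$. For small $\delta$ we then have $1/(2R)\le u\le2R$ on $[0,T]$ and $\|\psi-\phi\|_1\le\ve$. \qed

\subsection*{Preparation of the Proof that (iii) implies (ii)}
Suppose that {\bf (ii)} fails for some $R$ and $\ve$. We shall construct equilibria violating {\bf (iii)}.

Choose a square $Z=[z_-,z_+]^2\subset(0,\infty)^2$ that contains $z(w)$ whenever $1/R\le w\le R$. For small $\delta>0$, divide $Z$ into finitely many Borel sets $Z_\nu$ of diameter at most $\delta$, with indicator functions $\chi_\nu$. We write $\langle\cdot\rangle$ for the mean over $i=1,\dots,N$.

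A \emph{plan} consists of a network and, for each $i$, a birth label $z_i^0=(P_i^0,B_i^0)\in Z$ and a step function $z_i:J\to Z$ with first component $P_i$. Think of $i$ as a cohort that is born at a site of type $z_i^0$ and lives at a site of type $z_i(a)$ at age $a$. The cohort densities solve
\begin{equation}\label{cohort}
v_i'=-m(P_i(a),a)v_i,\qquad v(\sigma_r)=S_rv(\sigma_r-),\qquad v_i(0)=B_i^0 .
\end{equation}
This linear evolution is a contraction both for $\max_i|v_i|$ and for $\langle|v_i|\rangle$.

The \emph{value} of the plan is $\langle|z_i^0-z^*|\rangle$. Its \emph{defect} is the family, indexed by $\nu$, of the triples in $L_2(J)\times\R\times\R$ with components
\begin{gather*}
\big\langle\chi_\nu(z_i(\cdot))-\chi_\nu(z_i^0)\big\rangle,\qquad
\Big\langle\int_J\chi_\nu(z_i)\varrho v_i-\chi_\nu(z_i^0)P_i^0\Big\rangle,\\
\Big\langle\int_J\chi_\nu(z_i)b(P_i,\cdot)v_i-\chi_\nu(z_i^0)B_i^0\Big\rangle .
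\end{gather*}
They measure whether the sites of each type are occupied at all ages, and whether they receive the right total population and the right number of births.

\begin{lem}\label{Dual}
There is a sequence of plans whose defects tend to zero and whose values tend to a limit that is at least $\ve/2$.
\end{lem}

\begin{proof}
Suppose not. We construct a function $H$ as in {\bf (ii)}.

{\bf Step 1.} Placing copies of plans side by side realizes rational convex combinations. Thus the closure of the set of pairs (defect, value) is convex and bounded in a Hilbert space, hence weakly compact. By the minimax theorem, there is a multiplier $(\alpha_\nu,\beta_\nu,\beta_\nu')_\nu$ for which the supremum of the value minus the pairing with the defect is less than $\ve/2$. By density we may take the $\alpha_\nu$ continuous.

For $z=(P,B)\in Z_\nu$ put
\begin{align*}
F(a,z,v)&:=\alpha_\nu(a)+\big(\beta_\nu\varrho(a)+\beta_\nu'b(P,a)\big)v,\\
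G(z)&:=-\int_J\alpha_\nu-\beta_\nu P-\beta_\nu'B-|z-z^*| .
\end{align*}
Then every plan satisfies $\langle G(z_i^0)+\int_JF(a,z_i,v_i)\,\rd a\rangle\ge-\ve/2$. Moreover, every age profile with $1/R\le w\le R$ satisfies
\begin{equation}\label{FG}
G(z(w))+\int_JF\big(a,z(w),w(a)\big)\,\rd a=-|z(w)-z^*| .
\end{equation}

{\bf Step 2.} Now allow arbitrary real initial values $v_i(0)$ in \eqref{cohort}. With $L:=1+a_m\sup|\partial_vF|$, define the cost up to age $a$ by
$$
\mathcal C_a:=\Big\langle G(z_i^0)+L|v_i(0)-B_i^0|+\int_0^aF(\sigma,z_i,v_i)\,\rd\sigma\Big\rangle .
$$
The contraction property gives $\mathcal C_{a_m}\ge-\ve/2$ and $\mathcal C_a\ge\langle|v_i(0)|\rangle-\mathrm{const}$. Set
$$
V(a,y):=\inf\big\{\mathcal C_a\,;\ \langle v_i(a)\rangle=y\big\},\qquad(a,y)\in J\times\R,
$$
the infimum being over all plans and initial values. A single cohort shows that $V(a,y)\le\mathrm{const}\,(1+|y|)$, so $V$ is finite.

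Adding $t$ to all initial values changes the cost by at most $2L|t|$. It changes $\langle v_i(a)\rangle$ by $\theta t$, where $\theta$ is bounded below by a positive constant. Hence $V$ is Lipschitz continuous in $y$. Nearly optimal plans satisfy $\langle|v_i|\rangle\le\mathrm{const}\,(1+|y|)$, so their cost and their mean are Lipschitz continuous in $a$, locally uniformly in $y$. Therefore $V$ is locally Lipschitz continuous. Placing plans side by side shows that $V$ is convex in $y$. Clearly,
\begin{equation}\label{bdry}
V(a_m,\cdot)\ge-\ve/2,\qquad V(0,B)\le G(z)\quad\text{for }z=(P,B)\in Z .
\end{equation}

{\bf Step 3.} Take a nearly optimal plan for $(a,y)$ with $0<a<a_m$. Mix all cohorts completely at age $a$, and from then on give all of them the label $z=(P,B)$. This shows that
$$
V(a',v(a'))\le V(a,y)+\int_a^{a'}F(\sigma,z,v(\sigma))\,\rd\sigma,\qquad a'>a,
$$
where $v'=-m(P,\cdot)v$ and $v(a)=y$. At every interior point of differentiability, hence almost everywhere, we obtain
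\begin{equation}\label{HJ}
\partial_1V(a,y)-m(P,a)\,y\,\partial_2V(a,y)\le F(a,z,y)\qquad\text{for all }z\in Z .
\end{equation}

Compose $V$ with an affine map of $J$ into its interior that is close to the identity, and mollify. Convexity in $y$ is preserved. Since $\nabla V$ is locally bounded and the functions $F(\cdot,z,\cdot)$ are equicontinuous on bounded sets, \eqref{bdry} and \eqref{HJ} persist up to arbitrarily small errors for bounded $y$. Adding a constant slightly larger than $\ve/2$ and using \eqref{FG}, we obtain $H$ as in {\bf (ii)}. This is a contradiction.
\end{proof}

From now on, $C$ and the constants in $O(\delta)$ are independent of $\delta$ and $N$.

\begin{lem}\label{Almost}
There are a network and points $(P_i,B_i)\in Z$ with $\langle|(P_i,B_i)-z^*|\rangle\ge\ve/2-C\delta$ such that the solution of
\begin{equation}\label{cells}
y_i'=-m(P_i,a)y_i,\qquad y(\sigma_r)=S_ry(\sigma_r-),\qquad y_i(0)=B_i
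\end{equation}
satisfies, for every $i$,
$$
\Big|\int_J\varrho y_i-P_i\Big|+\Big|\int_Jb(P_i,\cdot)y_i-B_i\Big|\le C\delta .
$$
\end{lem}

\begin{proof}
Take the sequence of Lemma~\ref{Dual}. Passing to a subsequence, assume that $\langle\chi_\nu(z_i^0)\rangle\to\theta_\nu$. Call $\nu$ a \emph{class} if $\theta_\nu>0$, and choose $(p_\nu,b_\nu)\in Z_\nu$ for each class.

Assign a class $\nu_i^0$ to each $i$ such that $z_i^0\in Z_{\nu_i^0}$ for all but a fraction $o(1)$ of the indices. Let $N_\nu$ be the number of indices in class $\nu$, so that $N_\nu/N\to\theta_\nu$. Because the first component of the defect tends to zero, there are class-valued step functions $\nu_i(a)$, equal to $\nu_i^0$ near $a=0$, with two properties:
\begin{itemize}
\item at every age, exactly $N_\nu$ of them equal $\nu$;
\item $z_i(a)\in Z_{\nu_i(a)}$ outside a set of pairs $(i,a)$ of relative measure $o(1)$.
\end{itemize}

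Let $\tilde v$ solve \eqref{cohort} with $p_{\nu_i(a)}$ and $b_{\nu_i^0}$ in place of $P_i(a)$ and $B_i^0$. The changes in the mortality and in the initial values are sums of a uniformly $O(\delta)$ term and a term of mean size $o(1)$. The two contraction properties give $|\tilde v_i-v_i|\le C\delta+e_i$ with $\sup_a\langle e_i(a)\rangle=o(1)$. Since $\theta_\nu>0$, the other two components of the defect now show that
\begin{equation}\label{avg}
\frac1{N_\nu}\int_J\sum_{i:\,\nu_i(a)=\nu}\big(\varrho(a),b(p_\nu,a)\big)\,\tilde v_i(a)\,\rd a=(p_\nu,b_\nu)+O(\delta)+o(1)
\end{equation}
for every class. Fix a plan for which all the $o(1)$ terms are at most $\delta$.

Give cell $i$ the class $\nu=\nu_i^0$ and the data $(P_i,B_i):=(p_\nu,b_\nu)$. At each age, place the cohorts with $\nu_i(a)=\nu$ bijectively into the cells of class $\nu$, starting with cohort $i$ in cell $i$. On each of the finitely many intervals where the $\nu_i$ are constant and $\tilde v$ is continuous, rotate the cohorts cyclically and rapidly through the cells of their class.

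These moves are permutations. Hence the densities $y_i$ found in the cells solve \eqref{cells} for a new network. As the rotation becomes faster, the two integrals for each cell of class $\nu$ converge to the left side of \eqref{avg}.
\end{proof}

In the next lemma, $\mathcal T_\Sn$ is the map \eqref{T} on $\R^{2N}$ with the network in place of diffusion.

\begin{lem}\label{Exact}
There are vital rates $\tilde m,\tilde b$ within $C\delta$ of $m,b$ for which $\mathcal T_\Sn$ has a nondegenerate fixed point $(X,B')$ with $|X_i-P_i|+|B_i'-B_i|\le C\delta$ for all $i$.
\end{lem}

\begin{proof}
Add a constant $t\ge0$ to the mortality in \eqref{cells}. Let $\mathcal X$ and $\mathcal Y$ be the matrices that map $y(0)$ to $(\int\varrho y_i)_i$ and to $(\int b(P_i,\cdot)y_i)_i$. The matrix $\mathcal X$ is analytic in $t$, and $t\mathcal X\to\varrho(0)$ times the identity as $t\to\infty$. Hence we can fix $t\in(0,\delta)$ such that $\mathcal X$ is invertible.

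Choose $B'$ with $|B_i'-B_i|\le\delta$ such that $X:=\mathcal XB'$ has pairwise distinct entries, and put $Y:=\mathcal YB'$. Then $X_i=P_i+O(\delta)$ and $B_i'/Y_i=1+O(\delta)$. Using cut-off functions in $P$ with disjoint supports of length at most $\delta$, modify the vital rates so that, for $P$ near $X_i$,
$$
\tilde m(P,a)=m(P_i,a)+t,\qquad \tilde b(P,a)=\frac{B_i'}{Y_i}\big(1+\theta(P-X_i)\big)b(P_i,a),
$$
where $\theta\in(0,1)$. These rates are within $C\delta$ of $m,b$, and $(X,B')$ is a fixed point of $\mathcal T_\Sn$. The Jacobian determinant of $1-\mathcal T_\Sn$ at this point is
$$
\det\big(1-\operatorname{diag}(B_i'/Y_i)\,\mathcal Y-\theta\operatorname{diag}(B_i')\,\mathcal X\big).
$$
This is a polynomial in $\theta$ with nonzero leading coefficient. Choose $\theta$ so that it does not vanish.
\end{proof}

\subsection*{Proof that (iii) implies (ii)}
We keep the above assumptions and use the rates $\tilde m,\tilde b$. For small $\delta$ we have $z_-/2<B_i'<2z_+$. Put $\hat P:=1+2z_+\int\varrho$. Choose constants $\hat m,b_-,b_+>0$, independent of $\delta$, such that $\tilde m\le\hat m$ and $b_-\le\tilde b\le b_+$ on $[0,\hat P]\times J$. Put $\hat B:=2z_++3z_+a_mb_+$.

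Redefine $\mathcal T_d$ on $L_2(\Om)^2$ by truncating the first argument of $\tilde m$ and $\tilde b$ to $[0,\hat P]$, and the initial value $B$ to $[0,\hat B]$. Then $\mathcal T_d$ is continuous with relatively compact range. Replacing $\Pi_d$ by $\Pi_\Sn E$ in the variation of constants formula for $\psi$ gives a map with values in $\R^{2N}$. On $\R^{2N}$ it coincides with $\mathcal T_\Sn$ near $(X,B')$, and we denote it by the same symbol.

Let $d_j$ be as in Proposition~\ref{Approx}. By \eqref{conv} and Gronwall's inequality, $\mathcal T_{d_j}\to\mathcal T_\Sn$ uniformly on $L_2(\Om)^2$. The Leray--Schauder degree of $1-\mathcal T_\Sn$ on small balls around $(X,B')$ is $\pm1$ by Lemma~\ref{Exact}. Hence, for large $j$, $\mathcal T_{d_j}$ has a fixed point, and these fixed points converge to $(X,B')$ in $L_2(\Om)^2$. Let $\psi_j$ be the corresponding densities.

We check that the truncations are inactive. We have $0\le\psi_j\le\hat B$. For large $j$, \eqref{point} and the comparison principle give
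$$
\tfrac12z_-e^{-\hat ma_m}\le\psi_j(a)\le2z_+,\qquad a\ge1/j .
$$
Inserting these bounds into \eqref{T} shows that, for large $j$, the first component of the fixed point is pointwise at most $\hat P$. The second lies between $\frac14a_mb_-z_-e^{-\hat ma_m}$ and $\hat B$. Thus $\psi_j$ is an equilibrium for $(\tilde m,\tilde b,d_j)$, and $1/R'\le\psi_j\le R'$ with $R'$ independent of $\delta$.

Finally, Lemmas \ref{Almost} and \ref{Exact} yield, for large $j$,
$$
\frac\ve2-C\delta\le\int_\Om\big|(\bar\psi_j,\psi_j(0))-z^*\big|\le C\big(\|\psi_j-\phi\|_1+\delta\big).
$$
Since $\delta$ is arbitrarily small, {\bf (iii)} fails. This completes the proof of Theorem~\ref{T2}. \qed

\subsection*{Proof of Corollary~\ref{C}}
By {\bf (iii)}, no $d\in\D$ admits a nonconstant equilibrium close to $\phi$. Linear stability without diffusion implies $\mathcal R'(P^*)\ne0$. Hence $\Lambda\le0$ by Theorem~\ref{T1}{\bf (c)}.

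Fix $d\in\D$. Each eigenvalue of \eqref{EV} has an eigenfunction that is either independent of $x$ or of spatial mean zero. By assumption and Lemma~\ref{Upper}, all eigenvalues have negative real part. Thus $\phi$ is exponentially asymptotically stable.

By Lemma~\ref{Perm}, each nontrivial solution eventually satisfies $1/R\le u\le R$ for some $R$. By \eqref{ent}, the time mean of $g_1$ tends to zero. So does that of $g_q$, since $g_q\le Cg_1^{1/q}$. The second estimate in \eqref{duh} now shows that $u$ enters every neighborhood of $\phi$ in $L_1(J,W_q^1(\Om))$. Therefore it converges to $\phi$. \qed

\section{Examples}\label{S5}

\subsection*{Regulation through Fertility}
If crowding does not affect mortality, then $\Lambda$ solves an equation of Euler--Lotka type.

\begin{prop}\label{Fert}
Let $m=\mu(a)$ and $\ell\not\equiv0$. Then $\Lambda$ is the real root of
$$
\int_J|k(a)-\gamma\pi(a)|\,e^{-\Lambda a}\,\rd a=1 .
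$$
In particular, $\Lambda<0$ if and only if $\|k-\gamma\pi\|_{L_1(J)}<1$.
\end{prop}

\begin{proof}
Here $c=0$. Let $\lambda_0$ be the root. For $\lambda>\lambda_0$, the function
$$h(a):=e^{2\lambda a}\Big(1-\int_0^a|\ell(\sigma)|e^{-\lambda\sigma}\,\rd\sigma\Big)$$
is positive. The Cauchy--Schwarz inequality gives
$$
Q_h(\xi)-2\lambda\int_Jh\xi^2=\Big(\int_J\ell\xi\Big)^2-\int_J|\ell|e^{\lambda a}\xi^2\le0 .
$$
Conversely, let $\xi(a)=\pm e^{-\lambda_0a}$, with the sign of $\ell(a)$. Then $\int\ell\xi=1$, and integration by parts gives $Q_h(\xi)\ge2\lambda_0\int h\xi^2$ for every $h>0$.
\end{proof}

Now let, in addition, $b(P,a)=\varrho(a)f(P)/P$ with $\int_J\varrho(a)e^{-\int_0^a\mu}\,\rd a=1$. Then $u(t,0)=f(\bar u)$, $f(P^*)=P^*$, and $\ell=f'(P^*)k$. The interval argument in the next proof goes back to Coppel \cite{Coppel}.

\begin{prop}\label{Rec}
Let $f$ be bounded with $f'(0)>1$. The statements of Theorem~\ref{T2} hold if and only if $P^*$ is the only positive fixed point of $f\circ f$.
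\end{prop}

\begin{proof}
Let $P_1\ne P^*$ be such a fixed point. Put $P_2:=f(P_1)$ and $w_i(a):=P_ie^{-\int_0^a\mu}$. Then $B(w_1)=P_2$ and $B(w_2)=P_1$, so
$$
D_H(w_1)+D_H(w_2)=H(a_m,w_1(a_m))+H(a_m,w_2(a_m))\ge0 .
$$
This contradicts {\bf (ii)} for large $R$ and small $\ve$.

Conversely, suppose that there is no other fixed point. Then $f(P)>P$ and $f(f(P))>P$ on $(0,P^*)$, and $f(P)<P$ on $(P^*,\infty)$. Take equilibria $\psi_j$ as in {\bf (iii)} with $\delta\to0$. Along a subsequence, the smallest intervals containing the ranges of $\psi_j(0)$ converge to some $I=[\alpha,\beta]\subset(0,\infty)$. By the maximum principle, $\bar\psi_j$ takes values within $o(1)$ of $I$. Since $\psi_j(0)=f(\bar\psi_j)+o(1)$, there are $y,y'\in I$ with $f(y)=\alpha$ and $f(y')=\beta$.

If $\alpha<P^*$, then $y>P^*$, and hence $y'<P^*$. The intermediate value theorem gives $P\in[y',P^*)$ with $f(P)=y$. But then $f(f(P))=\alpha\le P$, which is impossible. Thus $\alpha\ge P^*$, and $\beta=f(y')$ forces $\beta=P^*$. Hence $\psi_j\to\phi$ uniformly, and {\bf (iii)} holds.
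\end{proof}

\begin{proof}[Proof of Proposition~\ref{Intro}{\bf (a)}]
Here $f(P)=R_0Pe^{-P}$, $P^*=\log R_0$, and $f'(P^*)=1-\log R_0$. If $R_0>e^2$, then $\Lambda>0$ by Proposition~\ref{Fert}, and Theorem~\ref{T1} applies with $\mathcal R'(P^*)<0$.

If $R_0\le e^2$, then $|f(P)-P^*|<|P-P^*|$ for $0<P\ne P^*$, see \cite[Section~6]{MM}. So Proposition~\ref{Rec} applies. The eigenvalues without diffusion solve $f'(P^*)\int_Jk\,e^{-\lambda a}=1$. They have negative real part because $k$ is a probability density and $-1\le f'(P^*)<1$. Corollary~\ref{C} concludes the proof.
\end{proof}

\subsection*{An Instability Result for the Logistic Model}
For the logistic model, a single swap just before reproduction suffices.

\begin{proof}[Proof of Proposition~\ref{Intro}{\bf (b)}]
We have $P^*=\kappa$, $c=\kappa$, $\ell=k$, and $\pi$ is proportional to $e^{-\kappa a}$. The mean age $\bar a:=\int_0^1a\pi(a)\,\rd a$ satisfies $\kappa\bar a<1$.

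Consider the network with two cells that are swapped at age $\sigma_1$. On $\R^2_0\cong\R$ and for $\lambda=0$, we have
$$
\xi(a)=B-\kappa ap\quad(a<\sigma_1),\qquad \xi(a)=-B+\kappa(2\sigma_1-a)p\quad(a>\sigma_1).
$$
Let $k$ concentrate at $a=1$, and then let $\sigma_1\to1$. Then $\int\pi\xi\to B-\kappa\bar ap$ and $\int k\xi\to-B+\kappa p$. Hence
$$
\Delta_\Sn(0)\ \longrightarrow\ \det\begin{pmatrix}1+\kappa\bar a&-1\\-\kappa&2\end{pmatrix}=2+2\kappa\bar a-\kappa<4-\kappa\le0 .
$$
By Lemmas \ref{Index} and \ref{Upper}, $\Lambda>0$ for sufficiently concentrated $k$. Since $\mathcal R'(P^*)<0$, Theorem~\ref{T1} gives the assertions.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{Approx}}\label{A}

Let $\mathcal P$ be the set of operators $\Pi_d(T,0)$, where $T>0$ and $d$ is smooth and positive on $[0,T]\times\bar\Om$ and equal to $1$ near $a=0$ and $a=T$. This is a semigroup of contractions on $L_2(\Om)$, and so is its strong closure $\mathcal S$.

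On an age interval of length $\tau$ with $d\le C$, the energy estimate gives $\|\Pi_df-f\|^2\le C\tau\|\nabla f\|^2$. Inserting short transitions therefore shows that $\exp(\dv(g\nabla\,\cdot))\in\mathcal S$ for every smooth $g>0$ on $\bar\Om$.

\smallskip
{\bf (i) Averaging.} For $U\subset\Om$ of positive measure, let $E_U$ replace a function by its mean on $U$ and leave it unchanged elsewhere. We claim that $E_U\in\mathcal S$.

First let $U$ be open and connected, with $\bar U\subset\Om$ and $|\partial U|=0$. Choose a smooth $g\ge0$ with $\{g>0\}=U$. Let $T_j\in\mathcal S$ be the time-one operator of the form $\mathfrak a_j(f):=\int_\Om(jg+1/j)|\nabla f|^2$. By the spectral theorem,
$$
0\le T_j\le1,\qquad\|T_jf-f\|^2\le\mathfrak a_j(f),\qquad\mathfrak a_j(T_jf)\le\|f\|^2 .
$$
Smooth functions that are constant on $U$ are dense in the range of $E_U$. Hence $T_jf\to f$ on this range.

Let $f$ be orthogonal to the range. By the third inequality, each weak limit point of $T_jf$ is constant on $U$. It is also orthogonal to the range, since $T_j$ is symmetric. So it vanishes, and $\|T_jf\|^2\le(T_jf,f)\to0$. Thus $T_j\to E_U$ strongly.

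A general $U$ can be approximated in measure by finite unions of balls. Since $n\ge2$, these can be connected by tubes of arbitrarily small measure. As $E_U$ is strongly continuous with respect to such approximations, the claim follows. In particular, $E\in\mathcal S$ for every finite partition.

\smallskip
{\bf (ii) Swapping} (cf.\ \cite{FR,KF}). Divide two cells $U,V$ of equal measure into equal parts $U_1,\dots,U_M$ and $V_1,\dots,V_M$. Let $T_M\in\mathcal S$ be the result of applying the operators $E_{U_i\cup V_{i'}}$ in lexicographic order of $(i,i')$.

Mass taking part in step $(i,i')$ next takes part in step $(i,i'+1)$ or in step $(i+1,i')$, with probability $1/2$ each. Mass starting in $U_i$ therefore ends in $U$ exactly if at least $M$ of the first $2M-i$ moves increase $i'$. By Chebyshev's inequality, this has probability at most $2M/i^2$. Averaging over $i$ gives $\int_UT_M1_U=O(M^{-1/2})$.

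Since $0\le T_M1_U\le1_{U\cup V}$ and mass is conserved, $T_M1_U\to1_V$ and $T_M1_V\to1_U$ in $L_2(\Om)$. Functions supported outside $U\cup V$ are unchanged. Hence $SE\in\mathcal S$ for every transposition $S$ of cells, and then for every permutation.

\smallskip
{\bf (iii) Doubly stochastic matrices.} Let $S$ be doubly stochastic with entries in $M^{-1}\mathbb N_0$. Divide each cell into $M$ equal parts, and choose a permutation that moves $MS_{ii'}$ parts of cell $i'$ into cell $i$. Applying $E$, this permutation, and $E$ again gives $SE\in\mathcal S$. By Birkhoff's theorem such matrices are dense, so $SE\in\mathcal S$ for every doubly stochastic $S$.

If $T_j\in\mathcal P$ and $T_j\to SE$ strongly, then $T_je^{\kappa\Delta}\to SEe^{\kappa\Delta}$ in norm for $\kappa>0$, because $e^{\kappa\Delta}$ is compact. Since $E$ has finite rank, $Ee^{\kappa\Delta}$ and $e^{\kappa\Delta}E$ tend to $E$ in norm as $\kappa\to0$. Consequently, $SE$ lies in the \emph{norm} closure of $\mathcal P$. By rescaling age, each element of $\mathcal P$ can be realized on any prescribed age interval by a diffusivity that is independent of $x$ near the two ends.

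\smallskip
{\bf (iv) Construction of $d_j$.} Choose finitely many ages, including $0$ and all $\sigma_r$, that divide $J$ into intervals of length at most $1/j$. At the start of each interval reserve a short window, the windows having total length at most $1/j$.

In the window starting at $\sigma_r$, realize an operator within $\eta$ of $S_rE$. In the other windows, realize an operator within $\eta$ of $E$. In the gaps, interpolate smoothly by a positive function of $a$ alone whose integral over each gap is $\kappa$, so that each gap contributes $e^{\kappa\Delta}$.

Choose first $\kappa$ and then $\eta$ small. Then $\|\Pi_{d_j}(a,\sigma)-\Pi_\Sn(a,\sigma)E\|\le1/j$ whenever $[\sigma,a]$ contains a window and neither $a$ nor $\sigma$ lies in the interior of one. This gives \eqref{conv}.

We may also require $\eta\|e^{\kappa\Delta}\|_{\mathcal L(L_2,L_\infty)}\le1/j$. At the end of the first gap, $\Pi_{d_j}(\cdot,0)f$ then differs from $e^{\kappa\Delta}Ef$ by at most $\|f\|_{L_2}/j$ in the supremum norm. The maximum principle gives \eqref{point}. \qed

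\section{Permanence}

\begin{lem}\label{Perm}
Assume \eqref{H} and let $d\in\D$. Every solution with bounded initial value $u_0\ge0$, $u_0\ne0$, is global, bounded, and bounded away from zero for large $t$.
\end{lem}

\begin{proof}
The solution is global because $b$ is bounded. For $V(t):=\iint e^{-a}u$ we have
$$
V'\le\iint\big(b(\bar u,a)-e^{-a}(1+m(\bar u,a))\big)u\le C-V/2 .
$$
Indeed, by \eqref{H} the bracket is at most $-e^{-a}/2$ where $\bar u$ is large, and $\int_Ju\le\bar u/\min\varrho$ is bounded elsewhere. Hence $n_1(t):=\|u(t,0)\|_{L_1(\Om)}$ is bounded.

Put $n_\infty(t):=\|u(t,0)\|_{L_\infty(\Om)}$, and fix $\eta\in(0,a_m)$ with $\eta\sup b\le1/2$. Since $\Pi_d(a,0)$ maps $L_1$ into $L_\infty$ uniformly for $a\ge\eta$,
\begin{equation}\label{B1}
n_\infty(t)\le\tfrac12\sup_{[t-\eta,t]}n_\infty+C\sup_{[t-a_m,t]}n_1,\qquad t\ge a_m .
\end{equation}
Thus $u$ is bounded. Along the solution, $m$ is then bounded and $b$ is bounded away from zero. Together with the positivity of the heat kernel, this gives, for $t\ge a_m$,
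\begin{equation}\label{B2}
C^{-1}n_1(t)\le\int_{t-a_m}^tn_1\le Cn_1(t),\qquad u(t,0,x)\ge C^{-1}\int_{t-a_m}^{t-a_m/2}n_1 .
\end{equation}
The function $n_1$ is continuous and positive. By the last inequality, it suffices to bound it from below.

If this is impossible, there are $t_j\to\infty$ with $n_1(t_j)=\min_{[a_m,t_j]}n_1\to0$. Iterating the first two inequalities in \eqref{B2} shows that $n_1(t_j-\cdot)\to0$ locally uniformly on $[0,\infty)$. Iterating \eqref{B1} gives the same for $n_\infty$. Hence $\bar u\to0$ uniformly on $[t_j-a_m,t_j]\times\Om$, and so
$$
n_1(t_j)\ge\big(\mathcal R(0)-o(1)\big)\min_{[t_j-a_m,t_j]}n_1=\big(\mathcal R(0)-o(1)\big)\,n_1(t_j).
$$
This contradicts $\mathcal R(0)>1$.
\end{proof}

\end{document}
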